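\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{returnlemma}{Lemma (the Return Lemma)}
\newtheorem*{lockinglemma}{Lemma (the Locking Lemma)}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Lyapunov optimization for convex bodies of matrices]
{Lyapunov optimization for generic\\ convex bodies of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
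We prove a generic form of the Lagarias--Wang finiteness conjecture in every dimension.
For an open and dense set of tuples of $C^2$ convex bodies of real $d\times d$ matrices,
the Lyapunov maximizing measure is unique and periodic, so that the joint spectral radius is attained by a finite product.
No positivity, domination or invertibility is assumed.
In the $C^1$ topology, and for generic compact sets of matrices, the opposite holds:
the maximizing measure is the universal odometer and no product attains the joint spectral radius.
We also show that finite counterexamples to the finiteness conjecture are dense among all compact sets of matrices.
The main tool is a $C^2$ perturbation which speeds up the recurrence of all extremal trajectories and can be iterated.
\end{abstract}
\maketitle

\section{Introduction}

Lyapunov optimization asks which invariant measures of a dynamical system have extreme Lyapunov exponents.
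In dimension one the exponent is a Birkhoff average. In higher dimensions it is not, and the basic model is the following.
Fix $d\geq2$ and let $M$ be the space of real $d\times d$ matrices.
The {\it joint spectral radius} of a non-empty compact set $\cA\subset M$ is
$$\varrho(\cA)=\lim_{n\to\infty}\max\{|A_{n-1}\cdots A_0|^{1/n}\colon A_0,\ldots,A_{n-1}\in\cA\}.$$
A shift-invariant Borel probability measure $\mu$ on $\cA^{\Z}$ is {\it Lyapunov maximizing} if
$$\lim_{n\to\infty}\frac1n\int\log|A_{n-1}\cdots A_0|\,d\mu=\log\varrho(\cA).$$
Such a measure can be chosen periodic exactly when some product satisfies
$\spr(A_{L-1}\cdots A_0)=\varrho(\cA)^L$, where $\spr$ is the spectral radius.
The product is then called {\it spectrum maximizing}, and $\cA$ is said to have the {\it finiteness property}.

Lagarias and Wang \cite{LW95} conjectured that all finite sets have this property.
Bousch and Mairesse \cite{BM02} disproved the conjecture, and further counterexamples appeared in \cite{BTV03,HMST11,JP18}.
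The property is nevertheless expected to be typical.
Maesumi \cite{Mae08} conjectured it for almost every tuple of matrices, and Bochi and Laskawiec \cite{BL23}
suggest that the exceptions are also nowhere dense.
Results in this direction concern special families, mostly of $2\times2$ matrices; see \cite{Gao25,Las24,PS20}.

For Birkhoff averages over expanding systems much more is known, and the answer depends on regularity.
Periodic optimization is generic for Lipschitz functions by Contreras \cite{Con16}.
It is prevalent over subshifts of finite type by Hao, Koval and Li \cite{HKL26}, and typical for smooth functions over analytic expanding circle maps
by Gao, Shen and Zhang \cite{GSZ25}.
For generic $C^1$ expanding circle maps, on the other hand, the Lyapunov minimizing measure is not periodic \cite{JM08}.
Shinoda and Takahasi \cite{ST17} exhibited both sides for expanding Markov maps of the interval.
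They found a $C^1$ dense set of maps with uncountably many ergodic Lyapunov minimizing measures,
and a $C^1$ dense, $C^{1+{\rm Lip}}$ open set of maps with a single periodic one.

In this paper we establish a dichotomy of this kind for the joint spectral radius in any dimension.
We allow each matrix of a tuple to vary in a convex set.
Give $M$ the inner product $\ip AB={\rm tr}(A^TB)$ and the associated norm $|\cdot|$, and let $S$ be its unit sphere.
The {\it support function} of a non-empty compact convex set $\cA\subset M$ is $h(U)=\max_{A\in\cA}\ip UA$.
For $k\geq1$ and $\nu\in\{1,2\}$, let $\mathscr B^\nu_k$ be the set of $k$-tuples $\bA=(\cA_1,\ldots,\cA_k)$
of such sets whose support functions $h_1,\ldots,h_k$ are $C^\nu$ on $S$.
This is a closed subset of $C^\nu(S)^k$, hence a Baire space.
It contains all tuples of matrices and all tuples of smooth convex bodies of positive curvature.
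Dynamical notions for $\bA$ refer to the union $\cA=\cA_1\cup\cdots\cup\cA_k$.

\begin{theorema}
For all $d\geq2$ and $k\geq1$ there is an open and dense subset of $\mathscr B^2_k$ each element of which has the following properties:
\begin{itemize}
\item[-] the Lyapunov maximizing measure is unique and is supported on a periodic orbit;
\item[-] a spectrum maximizing product exists, and is unique up to cyclic permutations and powers;
\item[-] this product has a simple real eigenvalue which is larger in modulus than all the others.
\end{itemize}
\end{theorema}

To our knowledge, this is the first generic finiteness theorem for the joint spectral radius which holds in all dimensions without a structural hypothesis on the matrices.
It does not settle Maesumi's conjecture or its topological version.
Tuples of single matrices form a finite-dimensional subset of $\mathscr B_k^2$, and our perturbations leave this subset.

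The closest earlier result is the proof of Ma\~n\'e's conjecture in the $C^2$ topology by Du, Su and Thieullen \cite{DST26},
for Tonelli Lagrangians and for twist maps over tori.
Theorem A may be viewed as its counterpart for matrix products.
Their hypotheses are not available here, since there is no twist condition and the matrices may be singular.
Our proof does not use their closing principle, which rests on averaging Lax--Oleinik operators.

Let $\cA$ be compact with $\varrho=\varrho(\cA)>0$.
A norm $N$ on $\R^d$ is {\it extremal} if $N(Av)\leq\varrho N(v)$ for all $A\in\cA$ and $v\in\R^d$.
By Barabanov's theorem \cite{Bar88}, if $\cA$ is {\it irreducible} (has no invariant subspace other than $0$ and $\R^d$),
then $\varrho>0$ and an extremal norm exists.
An {\it extremal trajectory} is a sequence $(A_n,v_n)_{n\in\Z}$ in $\cA\times\R^d$ such that, for some extremal norm $N$,
$$A_nv_n=\varrho v_{n+1}\quad\text{and}\quad N(v_n)=1\quad\text{for all }n.$$
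Write $\hat v=v/|v|$, let $[v]$ be the line through $v$, and let
$D(v,v')=\min|\hat v\pm\hat v'|$ be the distance between lines.
We call $\cA$ {\it locked} if it has an extremal norm and there is a periodic sequence, the {\it cycle} of $\cA$,
such that $(A_n,[v_n])_{n}$ is a shift of it for every extremal trajectory.

Let $\mathscr R\subset\mathscr B_k^2$ consist of the tuples such that the Hessian $\nabla^2h_i(U)$ is positive definite on $U^\perp$ for all $i$ and all $U\in S$.
It is open, and it is dense because a small ball can be added to each body.
Its elements have interior points, so they are irreducible.
Theorem A rests on two lemmas.

\begin{returnlemma}
A residual set of tuples in $\mathscr R$ has the following property.
For all $\alpha\geq0$ and $\eta>0$ there is $L\geq1$ such that every extremal trajectory has times $s<t\leq s+L$ with
$$D(v_s,v_t)<\eta L^{-\alpha}.$$
\end{returnlemma}

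\begin{lockinglemma}
If $\bA\in\mathscr R$ has the property in the Return Lemma, then every neighborhood of $\bA$ in $\mathscr B_k^2$
contains a non-empty open set of locked tuples.
\end{lockinglemma}

\begin{proof}[Proof of Theorem A]
By the two lemmas, the interior of the set of locked tuples is dense in $\mathscr B_k^2$.
A locked tuple has the first two properties by Lemma \ref{basic}(c), and the third by Lemma \ref{locked}(b).
\end{proof}

For a finite set of matrices, superpolynomially good periodic approximations come from the combinatorics of words \cite{BQ07,Mor10}.
For a body of matrices there is no such mechanism, and the pigeonhole principle gives only a fixed exponent $\alpha$.
We improve the exponent by perturbation.
A return of length $L$ and size $\delta$ can be closed at a total cost of order $\delta^2$.
A $C^2$ small penalty then forces all extremal trajectories to spend most of their time within a distance of order $\delta/\sqrt L$ of the $L$ closed-up points.
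This raises $\alpha$ by $1/2$, and Baire's theorem lets us repeat the step indefinitely.
The use of a penalty to concentrate maximizing measures is modelled on Morris \cite{Mor08}.

For the Locking Lemma we penalize the distance to a well separated closed chain.
This is the scheme of Yuan and Hunt \cite{YH99} and Contreras \cite{Con16},
with the halving argument of Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ}.
It confines the extremal trajectories to a thin tube.
No hyperbolicity is available at the outset, so uniqueness in the tube has to come from the penalty.
We obtain it from the second variation, in the spirit of Contreras and Iturriaga \cite{CI99}.

Theorem A fails with one derivative less.
Let $\mathscr K$ be the space of non-empty compact subsets of $M$ with the Hausdorff metric.
The {\it universal odometer} is the map $x\mapsto x+1$ on $\widehat\Z=\varprojlim\Z/m\Z$.

\begin{theoremb}
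Let $d\geq2$ and $k\geq1$. For a residual set of elements of $\mathscr K$, and for a residual set of elements of $\mathscr B_k^1$,
the Lyapunov maximizing measure is unique and the shift on its support is topologically conjugate to the universal odometer.
In particular the finiteness property fails.
\end{theoremb}

The failure is not an effect of allowing infinitely many matrices.

\begin{theoremc}
For every $d\geq2$, the finite sets without the finiteness property are dense in $\mathscr K$.
\end{theoremc}

Both statements are deduced from Theorem A.
Near any compact set it provides a finite locked set, and we split one matrix of the cycle into several nearby ones.
One choice of these multiplies the period.
Another embeds a pair of $2\times2$ matrices of the Sturmian type studied in \cite{BTV03,BM02,Gao25,JP18,Las24}.

Sect.2 collects facts about extremal trajectories. Sect.3 proves the Return Lemma and the Locking Lemma.
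Theorems B and C are proved in Sect.4.

\section{Preliminaries}

\subsection{Extremal trajectories}
Let $\cZ(\cA)\subset\cA^\Z$ be the set of sequences $(A_n)_n$ which occur in extremal trajectories.
Let $N^*$ denote the norm dual to $N$.
The next two lemmas are essentially known \cite{Mor13,Wir02}; we include the short proofs.

\begin{lemma}\label{basic}
Let $N$ be an extremal norm of $\cA$.
\begin{itemize}
\item[(a)] Every extremal trajectory for $N$ has a \emph{dual sequence} $(w_n)_n$, that is,
$$A_n^Tw_{n+1}=\varrho w_n\quad\text{and}\quad N^*(w_n)=\ip{w_n}{v_n}=1\quad\text{for all }n.$$
\item[(b)] Extremal trajectories for $N$ exist. A sequence $(A_n)_n$ occurs in one of them if every product $A_{n-1}\cdots A_m$ has operator norm $\varrho^{n-m}$ with respect to $N$.
\item[(c)] An invariant measure is Lyapunov maximizing if and only if it is supported on $\cZ(\cA)$.
In particular, the periodic repetition of a spectrum maximizing product lies in $\cZ(\cA)$.
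\end{itemize}
\end{lemma}

\begin{proof}
Suppose $A_{n-1}\cdots A_m$ has norm $\varrho^{n-m}$.
Choose $v_m,w_n$ with $N(v_m)=N^*(w_n)=1$ and $\ip{w_n}{A_{n-1}\cdots A_mv_m}=\varrho^{n-m}$.
Propagate $v_m$ forward and $w_n$ backward, dividing by $\varrho$ at each step.
The resulting vectors have norm at most $1$ and pairing $1$, so they have norm $1$.
Letting $m\to-\infty$ and $n\to\infty$ along a subsequence gives (a) and the second part of (b).
Products of norm $\varrho^n$ exist for every length $n$, and the same limit gives the first part.

If $\mu$ is maximizing, subadditivity gives $\int\log N(A_{n-1}\cdots A_0)\,d\mu\geq n\log\varrho$.
Hence $N(A_{n-1}\cdots A_0)=\varrho^n$ on the support of $\mu$ for every $n$, and (b) applies. The converse is clear.
\end{proof}

From now on extremal norms are normalized by $\max_{|v|=1}N(v)=1$.

\begin{lemma}\label{usc}
Let $\cA$ be irreducible and let $\cA^j\to\cA$ in $\mathscr K$. Then $\cA^j$ is irreducible for large $j$, and $\varrho(\cA^j)\to\varrho(\cA)$.
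Given extremal norms, extremal trajectories and dual sequences of the $\cA^j$,
a subsequence of them converges termwise to an extremal norm, an extremal trajectory and a dual sequence of $\cA$.
\end{lemma}

\begin{proof}
Irreducibility is an open condition because Grassmannians are compact.
Pass to a subsequence along which $\varrho(\cA^j)\to\varrho_\infty$ and the norms converge to a non-zero seminorm $N$.
Then $N(Av)\leq\varrho_\infty N(v)$ for $A\in\cA$.
The kernel of $N$ is invariant, so $N$ is a norm and $\varrho(\cA)\leq\varrho_\infty$.
The trajectories and dual sequences are therefore bounded, and a further subsequence converges.
The limit trajectory shows that $\varrho(\cA)\geq\varrho_\infty$.
\end{proof}

In particular, if $\cA$ is irreducible then $\cZ(\cA)$ is compact,
and all extremal norms of all sets near $\cA$ are uniformly comparable to $|\cdot|$.

\begin{lemma}\label{locked}
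Let $N$ be an extremal norm of $\cA$. Suppose that for every extremal trajectory for $N$, the sequence $(A_n,[v_n])_n$
is a shift of one sequence $(B_n,[b_n])_n$ of period $L$. Then:
\begin{itemize}
\item[(a)] every compact set $\cA'$ with $\{B_0,\ldots,B_{L-1}\}\subset\cA'\subset\conv\cA$ is locked, with this cycle;
\item[(b)] $P=\varrho^{-L}B_{L-1}\cdots B_0$ has a simple eigenvalue $1$ or $-1$, and its other eigenvalues lie in the open unit disc.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\varrho=1$ and that $(B_n,b_n)_n$ is extremal for $N$.
All the sets in (a) have joint spectral radius $1$ and extremal norm $N$.

Take an extremal trajectory of $\conv\cA$ for $N$, with a dual sequence.
Write each $A_n$ as a convex combination of elements of $\cA$ with positive weights, and expand $\ip{w_n}{A_{n-1}\cdots A_mv_m}=1$.
Every term is at most $1$, so every term equals $1$.
By Lemma \ref{basic}(b), every sequence obtained by selecting one element at each time is a shift of $(B_n)_n$.
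Two periodic sequences cannot differ at exactly one place, so $A_n\in\cA$ for all $n$.
Thus the hypothesis holds for $\conv\cA$.

Now let $(A_n,v_n)_n$ be an extremal trajectory of $\cA'$ for another norm $N'$.
The sequence $N(v_n)$ is non-increasing and has positive finite limits as $n\to\pm\infty$.
Accumulation points of the shifted trajectory, in either direction, have constant $N$-norm and hence follow the cycle.
So each of the two limits equals $1/N'(b_t)$ for some $t$.
But $N'(b_t)$ is non-increasing and periodic in $t$, hence constant.
Therefore $N(v_n)$ is constant and the trajectory follows the cycle. This proves (a).

The powers of $P$ are bounded, so its eigenvalues of modulus one are semisimple.
On the corresponding real subspace, $P$ is recurrent and does not increase $N$, so it preserves $N$.
Each unit vector of this subspace therefore lies on an extremal trajectory, and spans one of the finitely many lines $[b_n]$.
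Hence the subspace is a line, which proves (b).
\end{proof}

\subsection{Inner tangent balls}\label{balls}
Until the end of Sect.3 we fix $\bA\in\mathscr R$. After rescaling we assume $\varrho(\cA)=1$.
Choose $r>0$ such that $\nabla^2h_i(U)\geq2r$ on $U^\perp$ for all $i$ and all $U\in S$.
The letters $C$ and $c$ denote positive constants which depend only on $\bA$ and may change from line to line.

Every tuple of functions $h_i'$ which is $C^2$ close to $(h_i)_i$ on $S$, extended by homogeneity, has $h_i'-r|\cdot|$ convex.
So $h_i'$ is the support function of a body $\cA_i'$ which is the sum of a convex set and a ball of radius $r$.
For $U\in S$, the only maximizer of $\ip U\cdot$ on $\cA'_i$ is $A=\nabla h'_i(U)$, and $\cA_i'$ contains the ball of center $A-rU$ and radius $r$. Hence
\begin{gather}
A+E\in\cA_i'\quad\text{whenever }\ip UE\leq-|E|^2/(2r),\label{room}\\
h_i'(V)\geq\ip VA+\tfrac r2|V-U|^2\quad\text{for all }V\in S.\label{strict}
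\end{gather}

A {\it labelled trajectory} of such a tuple is an extremal trajectory together with a dual sequence and labels $i_n$ such that $A_n\in\cA'_{i_n}$.
Its {\it normals} are $U_n=\hat w_{n+1}\hat v_n^T\in S$.
Since $A_n$ maximizes $\ip{w_{n+1}}{Av_n}$ over $A\in\cA'$, we have
$$A_n=\nabla h'_{i_n}(U_n).$$
We shall also use the inequality
\begin{equation}\label{normals}
\max\{D(v,v'),D(w,w')\}\leq|\hat w\hat v^T-\hat w'\hat v'^T|,
\end{equation}
which holds because the square of the right-hand side is $2-2\ip{\hat w}{\hat w'}\ip{\hat v}{\hat v'}$.

\begin{lemma}\label{semi}
For every labelled trajectory of $\bA$, with extremal norm $N$, and all $x\in\R^d$,
$$N(v_n+x)\leq1+\ip{w_n}x+C|x|^2,\qquad N^*(w_n+x)\leq1+\ip x{v_n}+C|x|^2.$$
\end{lemma}

\begin{proof}
The unit ball of $N$ contains $\cA_{i_{n-1}}v_{n-1}$, and hence the ball of center $v_n-r'\hat w_n$ and radius $r'=r|v_{n-1}|$.
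So every $w$ with $N^*(w)=1$ satisfies
$$\ip w{v_n}\leq1-\tfrac12r'|w|\,|\hat w-\hat w_n|^2\leq1-c|w-w_n|^2.$$
Add $\ip wx=\ip{w_n}x+\ip{w-w_n}x$ and maximize over $w$. This gives the first inequality.
The second is the same argument for the transposed matrices.
\end{proof}

\subsection{Consequence of the second variation}
Consider a labelled trajectory of $\bA$ and a number $\kappa\in(0,r/2]$. Put
$$W_n=w_{n+1}v_n^T,\qquad H_n=\nabla^2h_{i_n}(W_n),\qquad\tau_n=2\kappa/|W_n|,$$
and let $\Pi_n$ be the orthogonal projection of $M$ onto $W_n^\perp$.
By homogeneity $H_nW_n=0$, and $H_n\geq2\tau_n$ on $W_n^\perp$.
The following system is the linearized equation of extremal trajectories after all radii of curvature have been reduced by $2\kappa$:
\begin{equation}\label{jacobi}
\begin{gathered}
\xi_{n+1}=A_n\xi_n+X_nv_n,\qquad\zeta_n=A_n^T\zeta_{n+1}+X_n^Tw_{n+1},\\
X_n=(H_n-\tau_n\Pi_n)Y_n,\qquad Y_n=\zeta_{n+1}v_n^T+w_{n+1}\xi_n^T,\\
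\ip{w_n}{\xi_n}=\ip{\zeta_n}{v_n}=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{nojacobi}
The only bounded solution $(\xi_n,\zeta_n)_{n\in\Z}$ of \eqref{jacobi} is zero.
\end{lemma}

\begin{proof}
Define $Z_j\in W_j^\perp$ by $H_jZ_j=X_j$, and put $A_j(s)=\nabla h_{i_j}(W_j+sZ_j)\in\cA$.
As $s\to0$ we have $A_j(s)=A_j+sX_j+G_j(s)$ with $G_j(s)=o(s)$.
Comparing Taylor's formula with the identity $h_{i_j}(W_j+sZ_j)=\ip{W_j+sZ_j}{A_j(s)}$ gives
$$\ip{W_j}{G_j(s)}=-\tfrac12s^2\ip{Z_j}{X_j}+o(s^2).$$
By \eqref{jacobi},
$$A_j(s)(v_j+s\xi_j)=v_{j+1}+s\xi_{j+1}+e_j,\qquad e_j=s^2X_j\xi_j+G_j(s)v_j+o(s^2).$$
Fix $m<n$, put $\omega_j=\ip{\zeta_j}{\xi_j}$, and let
$$F(s)=\ip{w_n+s\zeta_n}{A_{n-1}(s)\cdots A_m(s)(v_m+s\xi_m)}.$$
Since $e_j=o(s)$ and $(A_{n-1}(s)\cdots A_{j+1}(s))^T(w_n+s\zeta_n)=w_{j+1}+O(s)$, telescoping yields
$$F(s)=1+s^2\omega_n+s^2\sum_{j=m}^{n-1}\Big(\ip{w_{j+1}}{X_j\xi_j}-\tfrac12\ip{Z_j}{X_j}\Big)+o(s^2).$$
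The first line of \eqref{jacobi} gives $\omega_{j+1}-\omega_j=\ip{\zeta_{j+1}}{X_jv_j}-\ip{w_{j+1}}{X_j\xi_j}$.
The sum of the last two inner products is $\ip{X_j}{Y_j}$. Therefore
$$F(s)=1+\frac{s^2}2\Big(\omega_m+\omega_n+\sum_{j=m}^{n-1}\ip{X_j}{Y_j-Z_j}\Big)+o(s^2).$$
On $W_j^\perp$ we have $\Pi_jY_j-Z_j=\tau_jH_j^{-1}\Pi_jY_j$, and so
$$\ip{X_j}{Y_j-Z_j}=\tau_j\ip{(1-\tau_jH_j^{-1})\Pi_jY_j}{\Pi_jY_j}\geq\tfrac12\tau_j|\Pi_jY_j|^2.$$
Let $\xi'$ be the component of $\xi_j$ orthogonal to $v_j$, and $\zeta'$ the component of $\zeta_{j+1}$ orthogonal to $w_{j+1}$.
Then $|\Pi_jY_j|^2=|\zeta'|^2|v_j|^2+|w_{j+1}|^2|\xi'|^2$.
By the last line of \eqref{jacobi}, this is at least $c(|\xi_j|^2+|\zeta_{j+1}|^2)$.

On the other hand $F(s)\leq N^*(w_n+s\zeta_n)N(v_m+s\xi_m)$, because $N$ is extremal. Lemma \ref{semi} now gives
$$\kappa\sum_{j=m}^{n-1}\big(|\xi_j|^2+|\zeta_{j+1}|^2\big)\leq C\big(|\xi_m|^2+|\zeta_m|^2+|\xi_n|^2+|\zeta_n|^2\big).$$
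A bounded solution is therefore square summable. The right-hand side then tends to $0$ as $m\to-\infty$ and $n\to\infty$, so the solution vanishes.
\end{proof}

\section{On the proofs of the Return Lemma and the Locking Lemma}
Throughout this section $N$ is a fixed extremal norm of $\bA$.

\subsection{Penalizing the distance to a chain}
A {\it step} is a term $(i_n,A_n,v_n,w_n,v_{n+1},w_{n+1})$ of a labelled trajectory of $\bA$ for $N$.
A {\it chain} of length $L$ is a family of steps
$$(i_t,B_t,b_t,p_t,b_t^+,p_t^+),\qquad t\in\Z/L\Z.$$
Its {\it error} is $\sum_tD(b_t^+,b_{t+1})$, and its normals are $V_t=\hat p_t^+\hat b_t^T$.

A {\it penalty} for the chain is a tuple of $C^2$ functions $g_i\colon S\to[0,\infty)$ with $g_{i_t}(V_t)=0$ for all $t$.
The penalties below have $C^2$ norms bounded by a constant depending only on $d$.
For $\kappa>0$, small in terms of $\bA$ only, let $\bA'$ be the tuple whose support functions on $S$ are
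$$h_i'=h_i-\kappa g_i.$$
It is $C\kappa$-close to $\bA$ in $\mathscr B_k^2$, and $\cA_i'\subset\cA_i$.
The function $g_{i_t}$ vanishes to first order at $V_t$, so $\nabla h'_{i_t}(V_t)=B_t$.

Put $a=-\log\varrho(\cA')\geq0$. For a labelled trajectory $(i_n',A_n,v_n,w_n)_n$ of $\bA'$, with normals $U_n$, define the {\it loss}
$$\ell_n=\log\frac{N(v_n)}{N(A_nv_n)}=a+\log N(v_n)-\log N(v_{n+1})\geq0.$$
Here the trajectory is extremal for a norm of $\bA'$, while the loss is measured in the old norm $N$.
The two norms are uniformly comparable, so
\begin{equation}\label{total}
\sum_{j=m}^{n-1}\ell_j=(n-m)a+\log\frac{N(v_m)}{N(v_n)}\leq(n-m)a+C.
\end{equation}

\begin{lemma}\label{penalty}
If the error of the chain is at most $\delta$, and $\delta$ is small in terms of $\bA$, then
$$a\leq\frac{C\delta^2}L\qquad\text{and}\qquad
\ell_n\geq c\inf_{V\in S}\big(\kappa g_{i_n'}(V)+|V-U_n|^2\big).$$
\end{lemma}

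\begin{proof}
Let $\delta_t=D(b_t^+,b_{t+1})$, and choose the sign so that $|\pm b_{t+1}-b_t^+|\leq C\delta_t$.
For a constant $K$ to be chosen, put
$$E_t=\big(\pm(1-K\delta_t^2)b_{t+1}-b_t^+\big)b_t^T/|b_t|^2.$$
If $K\delta\leq1$ then $|E_t|\leq C\delta_t$.
Since $\ip{p_t^+}{\pm b_{t+1}}\leq1=\ip{p_t^+}{b_t^+}$, we have $\ip{V_t}{E_t}\leq-cK\delta_t^2$.
For large $K$, \eqref{room} shows that $B_t+E_t\in\cA'$.
This matrix sends $b_t$ to $\pm(1-K\delta_t^2)b_{t+1}$.
Hence $\varrho(\cA')^L\geq\prod_t(1-K\delta_t^2)$, which gives the first bound.

For the second, choose $w$ with $N^*(w)=1$ and $\ip w{A_nv_n}=N(A_nv_n)$.
Put $V=\hat w\hat v_n^T$ and $i=i_n'$. By \eqref{strict},
$$N(A_nv_n)=|w||v_n|\ip V{A_n}\leq|w||v_n|\big(h_i(V)-\kappa g_i(V)-\tfrac r2|V-U_n|^2\big).$$
As $N$ is extremal for $\bA$, we have $|w||v_n|h_i(V)\leq N(v_n)$.
Divide by $N(v_n)$ and use $-\log(1-x)\geq x$.
\end{proof}

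\subsection{Improving the exponent of recurrence}

\begin{proof}[Proof of the Return Lemma]
Let $\mathscr O(\alpha,\eta)$ be the set of tuples in $\mathscr R$ for which a number $L$ as in the statement exists.
It is open by Lemma \ref{usc}.
Indeed, for fixed $L$, a limit of trajectories without such a return has no such return.
Put $\mathscr G_\alpha=\bigcap_{j\geq1}\mathscr O(\alpha,1/j)$.
These sets decrease with $\alpha$, and $\mathscr G_0=\mathscr R$ by the pigeonhole principle.
By Baire's theorem and induction, it suffices to show that $\mathscr G_\alpha$ lies in the closure of $\mathscr O(\alpha+\frac12,\eta)$ for every $\eta>0$.

Let $\bA\in\mathscr G_\alpha$, and fix a small $\kappa$.
For every $\eta'>0$, a segment of an extremal trajectory gives a chain of some length $L$ with error at most $\delta=\eta'L^{-\alpha}$.
Put
$$\sigma=\frac{K\delta}{\sqrt{\kappa L}},$$
where $K$ is a large constant and $\eta'$ is so small that $\sigma\leq1$.
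Take the indicator function of the complement in $M$ of the $\sigma/2$-neighborhood of $\{V_t\}_t$.
Mollify it at scale $\sigma/4$ and multiply by $\sigma^2$.
The resulting function $g$ vanishes at every $V_t$ and equals $\sigma^2$ outside the $\sigma$-neighborhood of $\{V_t\}_t$.
Its $C^2$ norm on $S$ is bounded in terms of $d$. We use the penalty $g_i=g$ for all $i$.

Consider any labelled trajectory of $\bA'$.
By Lemma \ref{penalty}, $\ell_n\geq c\kappa\sigma^2$ whenever $U_n$ is at distance more than $2\sigma$ from $\{V_t\}_t$.
By \eqref{total}, such times have upper density at most
$$\frac a{c\kappa\sigma^2}\leq\frac C{K^2}<\frac12.$$
So some block of $2L$ consecutive times contains more than $L$ times at which $U_n$ is $2\sigma$-close to some $V_t$.
Two of them, $n$ and $n'$, share the same $t$. By \eqref{normals},
$$D(v_n,v_{n'})\leq4\sigma=4K\kappa^{-1/2}\eta'L^{-\alpha-1/2}.$$
This is less than $\eta(2L)^{-\alpha-1/2}$ if $\eta'$ is small in terms of $\alpha$, $\eta$, $\kappa$ and $\bA$.
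Thus $\bA'\in\mathscr O(\alpha+\frac12,\eta)$. Since $\kappa$ is arbitrarily small, the proof is complete.
\end{proof}

\subsection{Separated chains}
For the rest of this section, $\bA$ has the property in the Return Lemma.

\begin{lemma}\label{gap}
For every $\Gamma>1$ there are arbitrarily small $\delta>0$ and chains of error at most $\delta$ such that
$D(b_s,b_t)\geq\Gamma\delta$ whenever $s\neq t$.
\end{lemma}

\begin{proof}
Let $\alpha=\log_2(1+\Gamma)$ and $\eta>0$.
Start from a chain of some length $L_0$ and error at most $\delta=\eta L_0^{-\alpha}$.
If $D(b_s,b_t)<\Gamma\delta$ for some $s\neq t$, these two indices cut the chain into two arcs.
The shorter arc is a chain of at most half the length and of error at most $(1+\Gamma)\delta$.
Replace the chain by this arc and $\delta$ by $(1+\Gamma)\delta$, and repeat.
The process stops after at most $\log_2L_0$ rounds, and then $\delta\leq\eta$.
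\end{proof}

We choose the parameters in the following order: $\kappa$ small, then $\Gamma$ large, then $\delta$ small.
Take a chain as in Lemma \ref{gap}, let $L$ be its length, and put $R=\Gamma\delta$.
By \eqref{normals}, the normals $V_t$ are $R$-separated.

Fix a smooth non-decreasing function $\Psi$ on $[0,\infty]$ with $\Psi(x)=x^2$ for $x\leq1/8$, which is constant for $x\geq1/4$. Define
$$e_i(U)=\min\{|U-V_t|\colon i_t=i\},\qquad g_i(U)=R^2\Psi(e_i(U)/R),$$
with $\min\emptyset=\infty$. This is a penalty whose $C^2$ norm is bounded in terms of $d$. Let $\bA'$ be the corresponding tuple.

\subsection{Confinement of extremal trajectories}

\begin{lemma}\label{confine}
There is a neighborhood of $\bA'$ in $\mathscr B_k^2$ such that every labelled trajectory of every tuple in it satisfies, after a shift of time,
\begin{equation}\label{tube}
i_n'=i_n\quad\text{and}\quad|U_n-V_n|<R/8\quad\text{for all }n\in\Z.
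\end{equation}
Here the indices of the chain are read modulo $L$.
\end{lemma}

\begin{proof}
We first consider a labelled trajectory of $\bA'$ itself. Put $e_n=e_{i_n'}(U_n)$.
Since $g_i\geq c\min\{e_i,R\}^2$, Lemma \ref{penalty} gives
\begin{equation}\label{loss}
\ell_n\geq c\kappa\min\{e_n,R\}^2.
\end{equation}
If $e_n<R/2$, let $t(n)$ be the index at which the minimum defining $e_n$ is attained.
The gradients of the $h_i'$ are Lipschitz on $S$, so $|A_n-B_{t(n)}|\leq Ce_n$. With \eqref{normals} this yields
\begin{equation}\label{near}
D(v_n,b_{t(n)})+D(w_n,p_{t(n)})+D(v_{n+1},b^+_{t(n)})\leq Ce_n.
\end{equation}
Hence $D(b_{t(n)+1},b_{t(n+1)})\leq\delta+C(e_n+e_{n+1})$ whenever both indices are defined.
By the separation of the chain, there is a constant $c_1\in(0,1/16)$ such that
\begin{equation}\label{follow}
e_n,e_{n+1}\leq c_1R\quad\Longrightarrow\quad t(n+1)=t(n)+1.
\end{equation}

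Put $\theta=K\delta/\sqrt\kappa$, where $K$ is a large constant. As $\Gamma$ is large, $\theta\leq c_1R$.
Call a time $n$ {\it close} if $e_n\leq\theta$, and {\it marked} if in addition $t(n)=0$.
At a time which is not close, $\ell_n\geq cK^2\delta^2$.
By \eqref{total}, such times have upper density at most $C/(K^2L)<1/L$, in both directions of time.
So there are blocks of $L$ consecutive close times arbitrarily far in both directions.
By \eqref{follow}, each of these blocks contains a marked time.

Let $m<n$ be consecutive marked times. We claim that
\begin{equation}\label{osc}
\log\frac{N(v_m)}{N(v_n)}\leq C\theta^2.
\end{equation}
By \eqref{near}, after changing the signs of $v_m$ and of the pair $(v_n,w_n)$ if necessary, we can write
$$v_m=\beta(b_0+x),\qquad v_n=\beta'(b_0+x'),\qquad w_n=\gamma(p_0+y).$$
Here $\beta,\beta'>0$, the vectors $x,x',y$ have length at most $C\theta$, and $\ip{p_0}x=\ip{p_0}{x'}=\ip y{b_0}=0$.
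Both $v_m$ and $v_n$ are unit vectors for the extremal norm of $\bA'$ to which the trajectory belongs. Hence
$$\gamma\beta(1+\ip yx)=\ip{w_n}{v_m}\leq1=\ip{w_n}{v_n}=\gamma\beta'(1+\ip y{x'}).$$
It follows that $\gamma>0$ and $\beta/\beta'\leq1+C\theta^2$.
Lemma \ref{semi} gives $N(v_m)\leq\beta(1+C\theta^2)$, while $N(v_n)\geq\ip{p_0}{v_n}=\beta'$. This proves \eqref{osc}.

Let $J$ be the number of times in $[m,n)$ which are not close.
By \eqref{follow}, a run of close times in $[m,n)$ has length at most $L$. Thus $n-m\leq2(J+1)L$.
By \eqref{total}, \eqref{osc} and Lemma \ref{penalty}, the total loss $\Lambda=\sum_{j=m}^{n-1}\ell_j$ satisfies
$$cK^2J\delta^2\leq\Lambda\leq C(J+1)\delta^2+C\theta^2.$$
For large $K$ the term $CJ\delta^2$ is at most $\Lambda/2$, so $\Lambda\leq C\theta^2$.
We now fix $K$. Then \eqref{loss} gives $\min\{e_j,R\}\leq C\delta/\kappa$ for all $j\in[m,n)$, and hence for all $j\in\Z$.
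Since $\Gamma$ is large, $e_j\leq c_1R$ for all $j$. Together with \eqref{follow}, this proves \eqref{tube} for $\bA'$.

The normals $V_t$ are $R$-separated, so \eqref{tube} holds after a shift if and only if the following is true.
For every $n$ there is $t$ such that the labels at times $n$ and $n+1$ are $i_t$ and $i_{t+1}$,
and the normals are at distance less than $R/8$ from $V_t$ and $V_{t+1}$.
This is an open condition on two consecutive times. By Lemma \ref{usc}, it persists in a neighborhood of $\bA'$.
\end{proof}

\subsection{End of the proof of the Locking Lemma}

\begin{proof}[Proof of the Locking Lemma]
Fix $\kappa$ and $\Gamma$, and take a sequence of chains from Lemma \ref{gap} with $\delta\to0$.
For the $j$-th chain, let $\mathscr U_j$ be an open neighborhood of $\bA'$ as in Lemma \ref{confine}, of diameter at most $1/j$.
We claim that for large $j$ and every tuple in $\mathscr U_j$, any two labelled trajectories satisfying \eqref{tube} have the same $(A_n,[v_n])_n$.

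The claim applies to a trajectory and its shift by $L$, and so it shows that all tuples in $\mathscr U_j$ are locked.
Since $\bA'$ is $C\kappa$-close to $\bA$ and $\kappa$ is arbitrarily small, the lemma follows.

Suppose the claim fails for infinitely many $j$.
Let $\bA^j\in\mathscr U_j$ have two such trajectories $(A_n,v_n,w_n)_n$ and $(\tilde A_n,\tilde v_n,\tilde w_n)_n$ which differ; we omit $j$ from the notation.
Since $g_i\leq CR^2\to0$, the bodies of $\bA^j$ converge to those of $\bA$ in the Hausdorff metric. In particular $\varrho_j=\varrho(\cA^j)\to1$.

By \eqref{tube} and \eqref{normals}, we may multiply each $\tilde v_n$ and each $\tilde w_n$ by a non-zero scalar so that
$$\tilde v_n=v_n+\xi_n,\qquad\tilde w_n=w_n+\zeta_n,\qquad\ip{w_n}{\xi_n}=\ip{\zeta_n}{v_n}=0,$$
with $\varepsilon=\sup_n(|\xi_n|+|\zeta_n|)\leq CR$.
Put $W_n=w_{n+1}v_n^T$ and $\tilde W_n=\tilde w_{n+1}\tilde v_n^T$.
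The matrix $\tilde W_n$ is close to $W_n$, so it is a positive multiple of the normal of the second trajectory.
Thus $A_n$ and $\tilde A_n$ are the gradients of the same support function at $W_n$ and $\tilde W_n$.
In particular $\varepsilon>0$, because the trajectories differ.
Shift time in both trajectories and in the chain so that $|\xi_0|+|\zeta_0|\geq\varepsilon/2$.

The segment from $W_n$ to $\tilde W_n$ lies in the convex cone over $\{U\in S\colon|U-V_n|<R/8\}$. On this cone,
$$h'_{i_n}(W)=h_{i_n}(W)-2\kappa\big(|W|-\ip W{V_n}\big).$$
The Hessians of the $h_i$ are uniformly continuous on $S$, and $\mathscr U_j$ has diameter at most $1/j$.
With $H_n$, $\tau_n$, $\Pi_n$ and $Y_n$ defined by the formulas of Sect.2.3, we therefore have
$$\tilde A_n-A_n=(H_n-\tau_n\Pi_n)Y_n+o(\varepsilon)$$
as $j\to\infty$, uniformly in $n$. In particular $\ip{W_n}{\tilde A_n-A_n}=o(\varepsilon)$.

We have $\tilde A_n\tilde v_n=\lambda_n\tilde v_{n+1}$ for some scalar $\lambda_n$.
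Pairing with $w_{n+1}$ gives $\lambda_n=\varrho_j+o(\varepsilon)$.
Subtracting $A_nv_n=\varrho_jv_{n+1}$, and treating the dual sequences in the same way, we obtain
\begin{align*}
\varrho_j\xi_{n+1}&=A_n\xi_n+(\tilde A_n-A_n)v_n+o(\varepsilon),\\
\varrho_j\zeta_n&=A_n^T\zeta_{n+1}+(\tilde A_n-A_n)^Tw_{n+1}+o(\varepsilon).
\end{align*}
By Lemma \ref{usc}, along a subsequence the first trajectory converges to a labelled trajectory of $\bA$.
Along a further subsequence, $(\xi_n/\varepsilon,\zeta_n/\varepsilon)_n$ converges to a bounded non-zero solution of \eqref{jacobi}.
This contradicts Lemma \ref{nojacobi}.
\end{proof}

\section{On the proofs of Theorems B and C}

\subsection{Finite locked sets}
We first record what locking implies under perturbations which are small only in the Hausdorff metric.

\begin{lemma}\label{shadow}
Let $\cA$ be irreducible and locked, and let $L$ be the least period of the matrices $(B_n)_n$ of its cycle.
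For every small $\varepsilon>0$ there is a neighborhood of $\cA$ in $\mathscr K$ with the following property.
For each $\cA'$ in it and each $(A_n)_n\in\cZ(\cA')$ there is a unique \emph{phase} $t\in\Z/L\Z$ such that $|A_n-B_{n+t}|<\varepsilon$ for all $n$.
The phase is a continuous function on $\cZ(\cA')$.
\end{lemma}

\begin{proof}
Let $2\varepsilon$ be smaller than the distance between any two distinct matrices of the cycle.
By Lemma \ref{usc}, every block of $L+1$ consecutive terms of $(A_n)_n$ is $\varepsilon$-close to a block of $(B_n)_n$.
Any $L$ consecutive terms determine the position of that block modulo $L$, so the positions of overlapping blocks are consistent.
\end{proof}

Call a finite irreducible set {\it simple} if it is locked, the matrices $B_0,\ldots,B_{L-1}$ in one period of its cycle are invertible,
and $B_0$ occurs only once among them. We call $P=B_{L-1}\cdots B_0$ its {\it product}.

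\begin{lemma}\label{simple}
Simple sets are dense in $\mathscr K$.
\end{lemma}

\begin{proof}
Any compact set is close to a finite union of small disjoint balls of invertible matrices.
By Theorem A, and more precisely by its proof, there is a nearby locked tuple in $\mathscr R$.
Its bodies are still small and disjoint, and consist of invertible matrices.
Let $(B_n,[b_n])_n$ be its cycle, of least period $L$.

Suppose $B_s=B_t$ with $s<t<s+L$. By \eqref{strict} the two normals agree, so $[b_s]=[b_t]$.
Repeating the steps from $s$ to $t$ gives an extremal trajectory of smaller period, which is impossible.
So $B_0,\ldots,B_{L-1}$ are distinct.

Form a finite set from these matrices and, for each body, a basis of $M$ contained in that body.
It is irreducible and close to the given set, and it is locked by Lemma \ref{locked}(a).
\end{proof}

\subsection{Splitting one matrix of the cycle}
Let $\cF$ be simple with product $P$. For a finite set $\cP$ of matrices close to $P$, put
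$$\cF[\cP]=(\cF\setminus\{B_0\})\cup B_0P^{-1}\cP.$$
This set is close to $\cF$, and $B_{L-1}\cdots B_1(B_0P^{-1}P')=P'$ for $P'\in\cP$.

By Lemma \ref{shadow}, every extremal trajectory of $\cF[\cP]$ has, after a shift, $A_n=B_n$ for $n\notin L\Z$ and $A_n\in B_0P^{-1}\cP$ for $n\in L\Z$.
Consequently $\varrho(\cF[\cP])^L=\varrho(\cP)$, and the trajectory sampled at the times $L\Z$ is an extremal trajectory of $\cP$ for the same norm.
In particular:
\begin{itemize}
\item[(i)] if $\cP$ is locked, then so is $\cF[\cP]$;
\item[(ii)] if $\cF[\cP]$ has the finiteness property, then so does $\cP$.
\end{itemize}
For (ii) we have used Lemma \ref{basic}(c).

\begin{lemma}\label{multiply}
Let $\cF$ be simple, with period $L$ and product $P$. Every neighborhood of $\cF$ has the following property.
If $P'$ is close enough to $P$ and $m\geq1$, the neighborhood contains a simple set of period $mL$ and product $(P')^m$.
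\end{lemma}

\begin{proof}
By Lemma \ref{locked}(b), $P'$ has a simple real eigenvalue $\lambda$ which dominates the others.
Choose an inner product in which an eigenvector $e$ for $\lambda$ is orthogonal to the invariant complement, and $P'$ has norm less than $|\lambda|$ on this complement.
Take rotations $O_j$, $j\in\Z/m\Z$, close to the identity, with $O_0$ the identity and the lines $[O_je]$ distinct. Put
$$P_j=O_{j+1}P'O_j^{-1},\qquad\cP=\{P_j\colon j\in\Z/m\Z\}.$$
Each $P_j$ has norm $|\lambda|$. This norm is attained only on the line $[O_je]$, which $P_j$ sends to $[O_{j+1}e]$.
So the Euclidean norm is extremal for $\cP$, and its extremal trajectories use $P_0,\ldots,P_{m-1}$ in cyclic order.
By Lemma \ref{locked}(a), $\cP$ is locked.
The $P_j$ are distinct and $P_{m-1}\cdots P_0=(P')^m$. By (i), the set $\cF[\cP]$ has the required properties.
\end{proof}

\subsection{End of the proof of Theorem B}

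\begin{proof}[Proof of Theorem B]
Let $\mathscr V_m\subset\mathscr K$ be the set of irreducible $\cA$ with the following property.
The set $\cZ(\cA)$ has a partition into clopen sets which the shift permutes cyclically, their number $L_m$ is a multiple of $m$,
and each has diameter less than $1/m$ for the distance $\sup_n|A_n-A_n'|$.

By Lemma \ref{shadow}, an irreducible locked set whose matrices have least period divisible by $m$ is an interior point of $\mathscr V_m$.
By Lemmas \ref{simple} and \ref{multiply}, simple sets of this kind are dense. Hence $\bigcap_m\mathscr V_m$ is residual in $\mathscr K$.

Let $\cA\in\bigcap_m\mathscr V_m$. Every orbit in $\cZ(\cA)$ visits every element of every partition, so $\cZ(\cA)$ is minimal.
The partitions separate points, so they embed $\cZ(\cA)$ in $\prod_m\Z/L_m\Z$, with the shift acting as translation by $(1,1,\ldots)$.
The image is a coset of the closed subgroup generated by this element. That subgroup is $\widehat\Z$, because $m$ divides $L_m$ for every $m$.
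The universal odometer is uniquely ergodic and has no periodic point. Lemma \ref{basic}(c) now gives the assertion for $\mathscr K$.

For $\mathscr B_k^1$ it suffices to show that the tuples whose union is interior to $\mathscr V_m$ are dense.
The topology of $\mathscr B^1_k$ is that of Hausdorff convergence of the bodies.
This is because uniform convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of their gradients \cite[Theorem 25.7]{Roc70}.

Given $\bA$ and $\varepsilon>0$, choose a simple set $\cF$ which is $\varepsilon$-close to $\cA$ and has period divisible by $m$.
Let $\cF_i$ consist of the elements of $\cF$ within distance $\varepsilon$ of $\cA_i$.
Then $\conv\cF_i$ is $\varepsilon$-close to $\cA_i$.
By Lemma \ref{locked}(a), $\bigcup_i\conv\cF_i$ is locked with the same cycle as $\cF$, so it is interior to $\mathscr V_m$.
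Finally, approximate each $\conv\cF_i$ by a convex body with smooth support function.
\end{proof}

\subsection{End of the proof of Theorem C}

\begin{proof}[Proof of Theorem C]
Start from a simple set, and apply Lemma \ref{multiply} with the following choices.
The matrix $P'$ has distinct eigenvalues, and one of its non-dominant eigenvalues has an argument which is a rational multiple of $2\pi$.
The number $m$ is large and sufficiently divisible.
We obtain a nearby simple set $\cF$ whose product $P$, after rescaling $\cF$, is diagonalizable over $\mathbb C$
and has the dominant eigenvalue $1$ and an eigenvalue $\theta\in(0,1/4)$.
By Lemma \ref{simple} and (ii), it is enough to find pairs of matrices arbitrarily close to $P$ without the finiteness property.

Choose coordinates in which $P$ is the direct sum of ${\rm diag}(1,\theta)$ and a block of spectral radius less than $1$.
Let $O_\varepsilon$ be the rotation of the first coordinate plane by a small angle $\varepsilon>0$. Put
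$$P_\pm=O_{\pm\varepsilon}PO_{\pm\varepsilon},\qquad\cP_t=\{e^tP_+,P_-\}\quad(0\leq t\leq\varepsilon).$$
Since $P_+P_-$ is conjugate to $P^2$, we have $\varrho(\cP_t)\geq1$.
The second block has joint spectral radius less than $1$, so it plays no role, and we restrict all matrices to the plane.
There $P_\pm$ have norm $1$ and positive determinant, and $P_+^T=P_-$.

The matrix $P_+$ sends the vectors with angle in $[-2\varepsilon,2\varepsilon]$ to vectors with angle in $(0,2\varepsilon)$,
and $P_-$ sends them to vectors with angle in $(-2\varepsilon,0)$.
So every product has dominant right and left eigenvectors in this cone.
Those of $P_+$ and $P_-$ have angles of opposite signs, so $\cP_t$ is irreducible. Let $N$ be an extremal norm.

A spectrum maximizing product gives a periodic extremal trajectory for $N$, with dual sequence,
in which $v_n$ and $w_n$ are the dominant right and left eigenvectors of its cyclic permutations.
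The angle of $v_n$ has the sign of the letter at time $n-1$. The angle of $w_n$ has the sign opposite to that of the letter at time $n$.

We claim that, for fixed $t$, all spectrum maximizing products have the same frequency of the letter $+$.
Otherwise the periodic repetitions of two of them have factors of equal length whose numbers of letters $+$ differ by at least two.
By \cite[Proposition 2.1.3]{Lot02}, there is then a word $u$, possibly empty, such that both ${+}u{+}$ and ${-}u{-}$ are among their factors.

Let $Q$ be the product along $u$, divided by $\varrho(\cP_t)^{|u|}$.
In ${+}u{+}$, let $v$ be the vector at the start of $u$ and $w$ the dual vector at its end. Define $v'$ and $w'$ likewise in ${-}u{-}$.
Then $\ip w{Qv}=\ip{w'}{Qv'}=1$, while $\ip w{Qv'}$ and $\ip{w'}{Qv}$ lie in $(0,1]$. Hence
$$\det(w,w')\,\det Q\,\det(v,v')=1-\ip w{Qv'}\ip{w'}{Qv}\geq0.$$
But the signs of the angles give $\det(v,v')<0<\det(w,w')$. This contradiction proves the claim.

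For rational $\gamma$, let $T_\gamma$ be the set of $t\in[0,\varepsilon]$ for which some spectrum maximizing product has frequency $\gamma$.
These sets are disjoint by the claim.
The growth exponents of all words of frequency $\gamma$ are affine in $t$ with the same slope,
so a single word is spectrum maximizing on the whole of $T_\gamma$.
By Lemma \ref{usc}, $T_\gamma$ is therefore closed.

The product $P_+P_-$ shows that $0\in T_{1/2}$.
At $t=\varepsilon$, words of frequency $1/2$ grow at a rate at most $e^{\varepsilon/2}$,
whereas $\spr(e^\varepsilon P_+)=e^\varepsilon(1-O(\varepsilon^2))$. So $\varepsilon\notin T_{1/2}$.
By Sierpi\'nski's theorem \cite{Sie18}, an interval is not a countable disjoint union of closed sets of which at least two are non-empty.
Hence some $t$ belongs to no $T_\gamma$, and $\cP_t$ does not have the finiteness property.
\end{proof}

\end{document}
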